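\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tP}{\widetilde{P}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title[Sharp uniform approximation of stable local times]{Sharp uniform approximation of local times\\ of spectrally positive stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stable process, local time approximation, marked jumps, exact rate of convergence, bracketing, excursion theory, CMJ process}

\subjclass[2020]{60G52, 60J55, 60F15, 60J80}


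\begin{abstract}
Mark the jumps of a spectrally positive stable process of index $1+\alpha$ by independent copies of a random path $Z$, rescaled with an exponent $q>0$. Forman, Pal, Rizzolo and Winkel showed that counts of marks approximate the local times uniformly in space and on compact time intervals, provided that $q>\alpha$ and that $Z$ has a H\"older constant with moments of all orders. We prove that for c\`adl\`ag marks and any $q>0$, this approximation holds if and only if $\sup Z$ has a finite moment of order $(1+\alpha)/q$. We then find the exact almost sure rate of convergence, including the constant, under a logarithmic condition on the averaged modulus of continuity of the mark. This condition cannot be relaxed, and without it the convergence can be arbitrarily slow. As applications, we treat the approximation by jump heights and characterise the continuity of the associated processes of Crump-Mode-Jagers type.
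\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $X=(X_t,t\ge 0)$ be a spectrally positive stable L\'evy process started at $0$, with Laplace exponent $\psi(\eta)=\eta^{1+\alpha}$, where $\alpha\in(0,1)$. Fix $q>0$ and a random nonnegative c\`adl\`ag path $Z$ on $[0,1]$, the \emph{mark}. We set $Z(u)=0$ for $u\notin(0,1)$, write $\|Z\|=\sup_uZ(u)$, and exclude the trivial case where $\|Z\|=0$ a.s. Given $X$, each jump receives an independent copy $Z^{(t)}$ of $Z$, which is rescaled to
$$Z_t(s)=(\Delta X_t)^qZ^{(t)}(s/\Delta X_t),\qquad s\in\bR.$$
For continuous $Z$, this is the model of Forman, Pal, Rizzolo and Winkel \cite{FPRW}. The jump at time $t$ stands for an individual who is alive at the levels $y\in(X_{t-},X_t)$ and has size $Z_t(y-X_{t-})$ there. The total size at level $y$, a process of Crump-Mode-Jagers type, and the number of individuals of size at least $h>0$ are
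$$Z_{[0,T]}(y)=\sum_{t\le T}Z_t(y-X_{t-})\qquad\mbox{and}\qquad m_h(y,T)=\#\{t\le T\colon Z_t(y-X_{t-})\ge h\}.$$

Denote by $(\ell^y(t),y\in\bR,t\ge 0)$ the jointly continuous local times of $X$, see Boylan \cite{Boy}, and let $\ell^*(t)=\sup_y\ell^y(t)$. At a fixed level, the recovery of local time from jumps or excursions is classical \cite{GM,Get,FT}. Constructions that work at all levels at once were given by Barlow, Perkins and Taylor \cite{BPT}. We study the approximation by marks. Put
$$c_0=\frac{1+\alpha}{\Gamma(1-\alpha)},\qquad c=c_0\,\bE\int_0^1Z(u)^{\alpha/q}du\in(0,\infty],$$
and, when $c<\infty$, define the errors
$$\cE_h(y,t)=\frac{h^{\alpha/q}}{c}m_h(y,t)-\ell^y(t),\qquad \cE^*_h(T)=\sup_{0\le t\le T}\,\sup_{y\in\bR}|\cE_h(y,t)|.$$
The main theorem of \cite{FPRW} states that $\cE_h^*(T)\to 0$ a.s.\ as $h\downarrow 0$, provided that $q>\alpha$, that $Z$ vanishes continuously at $0$ and $1$, and that for some $\gamma\in(0,q)$ its $\gamma$-H\"older constant $D_\gamma$ has moments of all orders. Hypotheses of this kind are retained in the construction of interval partition evolutions in \cite{FPRW2}, and we know of no later weakening of them. (The work of Xu \cite{Xu} advances the other topic of \cite{FPRW}, the H\"older constants of local times.) Our first result replaces them all by the single condition
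\begin{equation}\label{M}\tag{M}
\bE\big(\|Z\|^{(1+\alpha)/q}\big)<\infty,
\end{equation}
and shows that this condition is necessary.

\begin{theorem}\label{thm1} Let $\alpha\in(0,1)$ and $q>0$, and let $Z$ be a c\`adl\`ag mark.
\begin{enumerate}
\item[(i)] If \eqref{M} holds, then $c<\infty$ and, almost surely,
$$\lim_{h\downarrow 0}\,\sup_{0\le t\le T}\,\sup_{y\in\bR}\left|\frac{h^{\alpha/q}}{c}m_h(y,t)-\ell^y(t)\right|=0\qquad\mbox{for all }T>0.$$
\item[(ii)] If \eqref{M} fails, then almost surely, for all $T>0$, the nonempty open set $\{y\colon\ell^y(T)>0\}$ has a dense $G_\delta$ subset on which $m_h(y,T)=\infty$ for all $h>0$.
\end{enumerate}
\end{theorem}

At a fixed level, $c<\infty$ suffices for convergence, by \eqref{sandwich} below and the strong law of large numbers. Uniformity thus raises the relevant exponent from $\alpha/q$ to $(1+\alpha)/q$. Some path regularity is unavoidable: part (i) is false for general bounded measurable marks, as we show in Section \ref{secproof1}.

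We turn to the rate of convergence. Khoshnevisan \cite{Kho} found exact rates for several uniform approximations of Brownian local time, and Marcus and Rosen \cite{MR} obtained exact rates for symmetric L\'evy processes. For the present model, \cite[Proposition 16]{FPRW} bounds the error by a multiple of $\sqrt{h^{\alpha/q}\log(1/h)}$, under the H\"older hypotheses above and at levels where the local time is bounded away from zero. We measure the regularity of the mark by the averaged modulus
$$\omega(\delta)=\bE\int_\bR\Big(\sup_{|s-u|\le\delta}Z(s)^{\alpha/q}-\inf_{|s-u|\le\delta}Z(s)^{\alpha/q}\Big)du,\qquad\delta>0.$$
Under \eqref{M}, dominated convergence gives $\omega(\delta)\to 0$ as $\delta\downarrow 0$, since $Z$ has only countably many discontinuities. The condition that we need is
\begin{equation}\label{R}\tag{R}
\omega(\delta)=o\left(\frac{1}{\log(1/\delta)\,\log\log(1/\delta)}\right)\qquad\mbox{as }\delta\downarrow 0.
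\end{equation}

\begin{theorem}\label{thm2} Assume \eqref{M} and \eqref{R}. Then almost surely, for all $T>0$, all intervals $I\subseteq\bR$ of positive length and either choice of sign,
$$\lim_{h\downarrow 0}\,\sup_{y\in I}\frac{\pm\,\cE_h(y,T)}{\sqrt{h^{\alpha/q}\log(1/h)}}
=\lim_{h\downarrow 0}\,\sup_{0\le t\le T}\,\sup_{y\in I}\frac{|\cE_h(y,t)|}{\sqrt{h^{\alpha/q}\log(1/h)}}
=\sqrt{\frac{2}{qc}\,\sup_{y\in I}\ell^y(T)}.$$
\end{theorem}

These are limits, not only upper limits. The bound in \cite{FPRW} has the larger constant $(2q+\alpha(\gamma+1))/(q\gamma c)$ in place of $2/(qc)$. The hypotheses of \cite{FPRW} give $\|Z\|\le D_\gamma$ and $\omega(\delta)=O(\delta^{\gamma\alpha/q})$, so Theorem \ref{thm2} applies to all marks covered there. In particular, it applies to normalised ${\rm BESQ}(-2\alpha)$ excursions, for which $q=1$ and $c=2^\alpha\Gamma(1+\alpha)/\Gamma(1-\alpha)$, see \cite[Section 5]{FPRW}. Condition \eqref{R} also holds whenever the total variation of $Z^{\alpha/q}$ has finite mean, since then $\omega(\delta)=O(\delta)$.

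The lower bound in Theorem \ref{thm2} holds for every mark with $c<\infty$ (Proposition \ref{proplower}). It is natural to hope that the upper bound also holds under \eqref{M} alone. It does not, and \eqref{R} is the exact threshold in terms of $\omega$.

\begin{theorem}\label{thm3} Let $\alpha\in(0,1)$ and $q>0$.
\begin{enumerate}
\item[(i)] There is a continuous mark with $\|Z\|\le 1$ that satisfies \eqref{R} with $O$ in place of $o$, and for which the conclusion of Theorem \ref{thm2} fails almost surely.
\item[(ii)] Let $\beta\in(0,1)$. If \eqref{M} holds and $\omega(\delta)=O((\log(1/\delta))^{-\beta})$, then almost surely
$$\limsup_{h\downarrow 0}\,h^{-\frac{\alpha}{q}\frac{\beta}{1+\beta}}\,\cE^*_h(T)<\infty\qquad\mbox{for all }T>0.$$
For some continuous mark with $\|Z\|\le 1$ that satisfies these hypotheses, the upper limit is a.s.\ positive for all $T>0$.
\item[(iii)] For every positive function $g$ with $g(h)\to 0$ as $h\downarrow 0$, there is a continuous mark with $\|Z\|\le 1$ such that a.s.\ $\limsup_{h\downarrow 0}\cE_h^*(T)/g(h)=\infty$ for all $T>0$.
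\end{enumerate}
\end{theorem}

We do not claim that \eqref{R} is necessary for each individual law of $Z$.

Our results include the flat mark $Z=1_{(0,1)}$, which counts jumps by their height. This case is singled out in \cite{FPRW} as not being covered by the method used there; convergence is obtained along lattices of levels, and uniformly over all levels only boundedness \cite[Corollary 18 and Proposition 19]{FPRW}.

\begin{corollary}\label{corheight} Let $m_h'(y,T)=\#\{t\le T\colon X_{t-}<y<X_t,\ \Delta X_t\ge h\}$. Then almost surely
$$\lim_{h\downarrow 0}\,\sup_{0\le t\le T}\,\sup_{y\in\bR}\frac{|c_0^{-1}h^\alpha m_h'(y,t)-\ell^y(t)|}{\sqrt{h^\alpha\log(1/h)}}=\sqrt{\frac{2\ell^*(T)}{c_0}}\qquad\mbox{for all }T>0.$$
\end{corollary}

We can also decide when the total size is continuous. The last assertion below is \cite[Corollary 7]{FPRW}, with one moment of $D_\gamma$ in place of all moments.

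\begin{corollary}\label{corcmj} Let $Z$ be continuous on $\bR$ and $T>0$. If $q>\alpha$ and \eqref{M} holds, then $y\mapsto Z_{[0,T]}(y)$ is a.s.\ finite and continuous. In all other cases it is a.s.\ infinite at some level. If $0<\gamma<q-\alpha$ and $\bE\big(D_\gamma^{(1+\alpha)/(q-\gamma)}\big)<\infty$, then it is a.s.\ $\gamma$-H\"older.
\end{corollary}

Let us describe the methods and their sources. On lattices of levels we use the Poisson structure of excursions, as do \cite{Kho,FPRW}. Between lattice points, \cite{FPRW} requires every mark to be almost constant. We instead count the marks that may cross the threshold there, and control this count through its compensator, which is an integral of local times. This is the bracketing method of empirical process theory; see Ossiander \cite{Oss} for chaining with brackets and van de Geer \cite{vdG} for counting processes. Theorem \ref{thm2} has the form of Stute's law of the logarithm for density estimators \cite{Stu}. Its lower bound rests on the independence of small excursions at separated levels, which we derive from the familiar representation of a recurrent Markov chain by independent stacks, cf.\ \cite{DF}. The Baire category argument for Theorem \ref{thm1}(ii) is a standard device in random covering problems, for which see \cite{Kah}.

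The paper is organised as follows. Section \ref{secprel} introduces the point process of marked jumps and two deviation bounds. Section \ref{secunif} contains the proofs of Theorem \ref{thm1} and Corollary \ref{corcmj}. In Section \ref{secrate} we prove Theorem \ref{thm2} and Corollary \ref{corheight}. Section \ref{secslow} constructs marks with slower rates and proves Theorem \ref{thm3}.

\section{Preliminaries on marked stable processes}\label{secprel}

\noindent We refer to \cite{Ber} for background. The L\'evy measure of $X$ is $\Pi(dx)=\alpha c_0x^{-2-\alpha}dx$, $x>0$, so that for $a\ge 0$
\begin{equation}\label{integrals}
\int 1_{\{ax^\alpha\ge 1\}}\,x\,\Pi(dx)=c_0a,\qquad\int 1_{\{ax^\alpha\ge 1\}}\,\Pi(dx)=\frac{\alpha c_0}{1+\alpha}a^{1+1/\alpha}.
\end{equation}
All points are recurrent for $X$. The local times are occupation densities. For $t\le T$, they vanish outside a bounded set of levels, and for every $\nu<\alpha/2$ they satisfy \cite{Boy,Bar}
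\begin{equation}\label{holder}
\sup_{t\le T}\,\sup_{y\neq y'}\frac{|\ell^y(t)-\ell^{y'}(t)|}{|y-y'|^\nu}<\infty\qquad\mbox{a.s.}
\end{equation}

We remove $q$ from the problem by writing
$$V=Z^{\alpha/q},\qquad V^{(t)}=(Z^{(t)})^{\alpha/q},\qquad v=h^{-\alpha/q}.$$
Then \eqref{M} reads $\bE(\|V\|^{1+1/\alpha})<\infty$. Let $\kappa$ be the law of $V$ on the space $\bD$ of possible marks. The triples $(t,\Delta X_t,V^{(t)})$ form a Poisson random measure with intensity $dt\,\Pi(dx)\kappa(df)$, and we work in its augmented filtration. On $\bR\times(0,\infty)\times\bD$ consider the measure
$$\Lambda(db,dx,df)=db\,\Pi(dx)\,\kappa(df),$$
where $b$ stands for the level at which a jump starts. For measurable $B$, put
\begin{align*}
N(B,t)&=\#\{s\le t\colon\Delta X_s>0,\ (X_{s-},\Delta X_s,V^{(s)})\in B\},\\
A(B,t)&=\int_0^tds\int 1_B(X_s,x,f)\,\Pi(dx)\kappa(df)=\int_B\ell^b(t)\,\Lambda(db,dx,df)\le\ell^*(t)\Lambda(B).
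\end{align*}
If $\Lambda(B)<\infty$, then $A(B,\cdot)$ is the continuous compensator of $N(B,\cdot)$. We then write $M(B,t)=N(B,t)-A(B,t)$. For every $\theta\in\bR$,
\begin{equation}\label{supermg}
\exp\big(\theta M(B,t)-\varphi(\theta)A(B,t)\big),\qquad\mbox{where }\varphi(\theta)=e^\theta-1-\theta,
\end{equation}
is a positive local martingale, and hence a supermartingale. We will use $\varphi(-\theta)\le\varphi(\theta)$ for $\theta>0$, and Bernstein's bound
\begin{equation}\label{bernstein}
\inf_{\theta>0}\big(\mu\varphi(\theta)-\theta(\sqrt{2\mu u}+u)\big)\le-u,\qquad\mu\ge 0,\ u>0.
\end{equation}
For $\mu>0$, it follows from $\varphi(\theta)\le\theta^2/(2(1-\theta))$ by taking $\theta=s/(1+s)$ with $s=\sqrt{2u/\mu}$.

\begin{lemma}\label{lmbc} For each $k\ge 1$, let $(B_{k,i})_i$ be a countable family of deterministic sets of finite $\Lambda$-measure, with weights $u_{k,i}>0$ such that $\sum_{k,i}e^{-u_{k,i}}<\infty$. Then a.s., for every $T>0$ and every integer $L>\ell^*(T)$, we have for all large $k$ and all $i$
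$$\sup_{t\le T}|M(B_{k,i},t)|\le\sqrt{2L\Lambda(B_{k,i})u_{k,i}}+u_{k,i}.$$
\end{lemma}
\begin{proof} Up to the stopping time $\sigma_L=\inf\{t\colon\ell^*(t)\ge L\}$ we have $A(B,t)\le L\Lambda(B)$. The maximal inequality for \eqref{supermg} and \eqref{bernstein} give
$$\bP\Big(\sup_{t\le\sigma_L}|M(B,t)|>\sqrt{2L\Lambda(B)u}+u\Big)\le 2e^{-u}.$$
Apply the Borel-Cantelli lemma for each $L$, and note that $T<\sigma_L$ if $\ell^*(T)<L$.
\end{proof}

The jumps counted by $m_h(y,t)$ are those in
$$B_v(y)=\{(b,x,f)\colon vx^\alpha f((y-b)/x)\ge 1\}.$$
The substitution $u=(y-b)/x$ and \eqref{integrals} give $\Lambda(B_v(y))=cv$. When $c<\infty$, we abbreviate $N_v(y,t)=N(B_v(y),t)=m_h(y,t)$, define $A_v$ and $M_v$ likewise, and set
$$Y_v(y,t)=N_v(y,t)-cv\,\ell^y(t)=cv\,\cE_h(y,t).$$
Note that $Y_v(y,t)=0$ for $|y|>\sup_{s\le t}|X_s|$. Since $N_v$ increases with $v$,
\begin{equation}\label{interp}
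Y_k(y,t)-c\,\ell^*(t)\le Y_v(y,t)\le Y_{k+1}(y,t)+c\,\ell^*(t)\qquad\mbox{for }k\le v\le k+1.
\end{equation}
It will therefore be enough to consider integer values $v=k$.

Now fix a level $y$ and let $\tau^y(r)=\inf\{t\colon\ell^y(t)>r\}$. The marked excursions away from $y$ form a Poisson point process indexed by local time. As $X$ has no negative jumps, each of them contains at most one jump across $y$, and so does the path before $\tau^y(0)$. By \cite[Proposition 4]{FPRW}, the undershoot $a$ and the size $x$ of this jump have intensity $da\,\Pi(dx)$ on $\{0<a<x\}$ under the excursion measure. In our notation:
\begin{equation}\label{ito}
\begin{gathered}
\mbox{the marked jumps across $y$ after $\tau^y(0)$, indexed by $\ell^y$, form a Poisson point}\\
\mbox{process whose intensity is the restriction of $\Lambda$ to $\{b<y<b+x\}$.}
\end{gathered}
\end{equation}
Hence, if $c<\infty$, the variable $P^y(r,v)=N_v(y,\tau^y(r))-N_v(y,\tau^y(0))$ is the number of points in $(0,r]\times(0,v]$ of a planar Poisson process of intensity $c$. Put $\tP^y(r,v)=P^y(r,v)-crv$ and $\tP^y(0-,v)=0$. Since $\tau^y(r)\le t\le\tau^y(\ell^y(t))$ for $r<\ell^y(t)$, we have a.s.\ for all $t$ and $v$
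\begin{equation}\label{sandwich}
\tP^y(\ell^y(t)-,v)\le Y_v(y,t)\le\tP^y(\ell^y(t),v)+1.
\end{equation}

\begin{lemma}\label{lmsheet} Let $c<\infty$. For $y\in\bR$, $L,u>0$ and $w\ge 1$, with $k$ ranging over positive integers,
$$\bP\Big(\max_{k\le w}\,\sup_{r\le L}|\tP^y(r,k)|>\sqrt{2cLwu}+u\Big)\le 8e^{-u}.$$
\end{lemma}
\begin{proof} For $\theta\in\bR$, the sequence $k\mapsto\sup_{r\le L}\exp(\theta\tP^y(r,k))$ is a supremum of submartingales in a common filtration, and so is a submartingale. By Doob's $L^2$-inequality for $r\mapsto\exp(\theta\tP^y(r,k)/2)$, its mean is at most $4\exp(cLk\varphi(\theta))$. Now use the maximal inequality in $k$ and \eqref{bernstein}, for both signs of $\theta$.
\end{proof}

\section{Uniform approximation of local times}\label{secunif}

\subsection{Auxiliary results for the proof of Theorem \ref{thm1}}

The compensator $A_v$ is a spatial average of local times.

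\begin{lemma}\label{lmcomp} If $c<\infty$, there is a probability measure $\pi$ on $\bR$ such that for all $v,y,t$
$$A_v(y,t)=cv\int\ell^{y+v^{-1/\alpha}b}(t)\,\pi(db).$$
In particular, $\sup_{t\le T}\sup_y|A_v(y,t)-cv\,\ell^y(t)|=o(v)$ a.s.\ as $v\to\infty$.
\end{lemma}
\begin{proof} The map $(b,x,f)\mapsto(y+v^{-1/\alpha}b,v^{-1/\alpha}x,f)$ takes $B_1(0)$ onto $B_v(y)$ and multiplies $\Lambda$-measures by $v$. So the formula holds with $\pi$ the $b$-marginal of $c^{-1}\Lambda$ on $B_1(0)$. The second claim follows by dominated convergence, since $\ell$ is bounded and uniformly continuous on $\bR\times[0,T]$.
\end{proof}

For a compact interval $I$ of length $|I|$, define the bracket
$$H_v(I)=\Big\{(b,x,f)\colon vx^\alpha\inf_{y\in I}f((y-b)/x)<1\le vx^\alpha\sup_{y\in I}f((y-b)/x)\Big\}.$$
For $y,y'\in I$, it contains the symmetric difference of $B_v(y)$ and $B_v(y')$. If it has finite measure, it follows that
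\begin{equation}\label{bracket}
|M_v(y,t)-M_v(y',t)|\le N(H_v(I),t)+A(H_v(I),t)\le|M(H_v(I),t)|+2\ell^*(t)\Lambda(H_v(I)).
\end{equation}

\begin{lemma}\label{lmbracket} For all $v,\delta>0$ and compact intervals $I$,
\begin{equation}\label{largejumps}
\Lambda\big(H_v(I)\cap\{x\ge|I|/\delta\}\big)\le c_0v\,\omega(\delta).
\end{equation}
If \eqref{M} holds, there is a constant $C_1$ such that for $\delta\le 1$ and $|I|=v^{-1/\alpha}\delta^2$,
$$\Lambda(H_v(I))\le C_1v\,(\omega(\delta)+\delta).$$
\end{lemma}
\begin{proof} Fix $y_0\in I$ and substitute $u=(y_0-b)/x$, so that $db=x\,du$. Let $f^-(u)$ and $f^+(u)$ be the infimum and supremum of $f$ on $[u-\delta,u+\delta]$. If $x\ge|I|/\delta$, then $(y-b)/x$ lies in this interval for all $y\in I$. So membership of $H_v(I)$ implies $vx^\alpha f^-(u)<1\le vx^\alpha f^+(u)$. By \eqref{integrals}, the set of such $x$ has mass $c_0v(f^+(u)-f^-(u))$ under $x\Pi(dx)$. Integration over $u$ and $f$ gives \eqref{largejumps}.

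For the second claim, it remains to consider $x<|I|/\delta=v^{-1/\alpha}\delta$. For such a jump to lie in $H_v(I)$, we need $vx^\alpha\|f\|\ge 1$, and $b$ must lie in an interval of length $x+|I|\le 2v^{-1/\alpha}\delta$. By \eqref{integrals}, these jumps have measure at most
$$2v^{-1/\alpha}\delta\cdot\frac{\alpha c_0}{1+\alpha}v^{1+1/\alpha}\,\bE\big(\|V\|^{1+1/\alpha}\big),$$
which is a constant multiple of $v\delta$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm1} and Corollary \ref{corcmj}}\label{secproof1}

\begin{proof}[Proof of Theorem \ref{thm1}] (i) Clearly $c\le c_0\bE\|V\|<\infty$. Fix an integer $R$. For each $k$, cover $[-R,R]$ by $O(k^{1/\alpha+2})$ intervals $I$ of length $k^{-1/\alpha-2}$, with left endpoints $y_I$. Apply Lemma \ref{lmbc} to the sets $B_k(y_I)$ and $H_k(I)$, with weights $\sqrt k$. By Lemma \ref{lmbracket} with $\delta=1/k$, all these sets have measure $O(k)$, so the corresponding martingales are uniformly $O(k^{3/4})$ on $[0,T]$. Then \eqref{bracket} gives a.s., for all $T$,
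$$\sup_{t\le T}\,\sup_{|y|\le R}|M_k(y,t)|\le O(k^{3/4})+2\ell^*(T)C_1k\big(\omega(1/k)+1/k\big)=o(k).$$
By Lemma \ref{lmcomp}, the same supremum of $|Y_k|$ is $o(k)$. For $R>\sup_{t\le T}|X_t|$ it is the supremum over all levels, and \eqref{interp} completes the proof.

(ii) Let $I$ be a compact interval of positive length, let $v>0$ and consider
$$B=\{(b,x,f)\colon[b,b+x]\subset I,\ vx^\alpha\|f\|\ge 2\}.$$
As \eqref{M} fails, \eqref{integrals} shows that $\{vx^\alpha\|f\|\ge 2\}$ has infinite measure under $\Pi\otimes\kappa$. This remains true after restriction to $x\le|I|/2$, so $\Lambda(B)=\infty$. Hence $A(B,T)=\infty$ on the event $\{\min_{y\in I}\ell^y(T)>0\}$. Take sets $B_m\uparrow B$ of finite measure. The supermartingale \eqref{supermg} with $\theta=-1$ gives
$$\bE\Big(1_{\{N(B,T)=0\}}\exp\big((1-e^{-1})A(B_m,T)\big)\Big)\le 1.$$
Letting $m\to\infty$, we see that $N(B,T)\ge 1$ a.s.\ on $\{\min_{y\in I}\ell^y(T)>0\}$. This holds simultaneously for all rational $v$ and $T$ and all $I$ with rational endpoints. By continuity of local times, it extends to all $T>0$.

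The set $O=\{y\colon\ell^y(T)>0\}$ is open, and it is nonempty since $\int\ell^y(T)dy=T$. Let $O_n$ be the union over $t\le T$ of the interiors of the sets $\{y\colon Z_t(y-X_{t-})\ge n\}$. If a jump lies in $B$ and $v\le n^{-\alpha/q}$, then by right-continuity its mark exceeds $n$ on an open subinterval of $I$. Thus $O_n\cap O$ is open and dense in $O$. By Baire's theorem, $O\cap\bigcap_nO_n$ is a dense $G_\delta$ subset of $O$. At each of its levels, the finite numbers $Z_t(y-X_{t-})$, $t\le T$, are unbounded. So infinitely many of them exceed any given $h$.
\end{proof}

This proof did not use excursion theory or the absence of negative jumps. Theorem \ref{thm1} therefore holds, with the positive jumps marked, for every L\'evy process that has jointly continuous local times and whose L\'evy measure agrees with $\Pi$ on $(0,\infty)$. Up to a linear time change, this includes all stable processes of index $1+\alpha$ that have positive jumps.

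To see that some regularity of the mark is needed, take $Z=1_G$, where $G$ is a dense open subset of $(0,1)$ of Lebesgue measure $|G|<1$. For each jump, this mark differs from the flat mark on a nowhere dense set of levels. So on a residual set of levels the two marks give the same counts. By Theorem \ref{thm1} for the flat mark, $c^{-1}h^{\alpha/q}m_h(y,T)$ converges there to $\ell^y(T)/|G|$, not to $\ell^y(T)$.

\begin{proof}[Proof of Corollary \ref{corcmj}] Suppose that $q>\alpha$ and \eqref{M} holds, and let $Z$ be merely c\`adl\`ag for the moment. By Theorem \ref{thm1}(i), as $h\downarrow 0$,
$$\sup_y\sum_{t\le T}\min\{Z_t(y-X_{t-}),h\}=\sup_y\int_0^hm_s(y,T)\,ds=O(h^{1-\alpha/q})\qquad\mbox{a.s.}$$
By \eqref{integrals} and \eqref{M}, only finitely many $Z_t$, $t\le T$, ever exceed $h$. Hence $Z_{[0,T]}$ is the uniform limit of the finite sums $\sum_{t\le T}(Z_t(y-X_{t-})-h)^+$. It is therefore bounded, and it is continuous if $Z$ is.

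If \eqref{M} holds and $q\le\alpha$, then $\int_0^1m_s(y,T)ds=\infty$ wherever $\ell^y(T)>0$, so $Z_{[0,T]}(y)=\infty$ there. If \eqref{M} fails, Theorem \ref{thm1}(ii) applies.

Finally, let $D_\gamma^{(t)}$ be the H\"older constant of $Z^{(t)}$. The increment of $Z_t(\,\cdot-X_{t-})$ between $y$ and $y'$ is at most $(\Delta X_t)^{q-\gamma}D_\gamma^{(t)}|y-y'|^\gamma$, and it vanishes unless the jump crosses $y$ or $y'$. So the H\"older constant of $Z_{[0,T]}$ is at most twice the supremum of the total size for the mark $D_\gamma1_{(0,1)}$ with exponent $q-\gamma$. This is finite by the first paragraph.
\end{proof}

\section{Exact rates of convergence}\label{secrate}

\noindent Since $h^{\alpha/q}\log(1/h)=(q/\alpha)v^{-1}\log v$, Theorem \ref{thm2} says that the relevant suprema of $Y_v/\sqrt{v\log v}$ converge to $\sqrt{(2c/\alpha)\sup_{y\in I}\ell^y(T)}$. The factor $1/\alpha$ arises because there are about $v^{1/\alpha}$ essentially independent levels.

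\subsection{Upper bounds}

Let $\delta_j=2^{-2^j}$ and $\omega_j=\omega(\delta_j)+\delta_j$ for $j\ge 0$. Given a deterministic sequence of integers $J=J(k)$ with $2^J\ge\log_2k$ for large $k$, put
\begin{equation}\label{rho}
\rho_k=\sqrt k\sum_{j=0}^J\sqrt{2^j\omega_j}+2^J+k\omega_J.
\end{equation}
Note that $\rho_k\ge\sqrt{k/2}$. We first compare levels whose distance is slightly smaller than $k^{-1/\alpha}$.

\begin{proposition}\label{proposc} Assume \eqref{M} and let $\eta\in(0,1)$. Then almost surely, for all $T>0$,
$$\sup_{t\le T}\ \sup_{|y-y'|\le k^{-1/\alpha-\eta}}|Y_k(y,t)-Y_k(y',t)|=O(\rho_k)\qquad\mbox{as }k\to\infty.$$
\end{proposition}
\begin{proof} Choose $\nu<\alpha/2$ with $\nu(1/\alpha+\eta)\ge 1/2$. By \eqref{holder} and Lemma \ref{lmcomp}, both $ck\,\ell^y(t)$ and $A_k(y,t)$ change by $O(\sqrt k)$ between such levels $y$ and $y'$, uniformly. It is therefore enough to prove the claim for $M_k$ in place of $Y_k$ and for $y,y'\in[-R,R]$, where $R$ is a fixed integer.

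A \emph{cell of generation $j$} is a closed interval between consecutive points of $k^{-1/\alpha}\delta_j^2\bZ$. Each is the union of $2^{2^{j+1}}$ cells of generation $j+1$, its children. We write $y_I$ for the left endpoint of a cell $I$. For large $k$, let $i\ge 0$ be the integer with
$$2^{i+1}\le\eta\log_2k<2^{i+2}.$$
Then $i\le J$ and $\delta_i^2\ge k^{-\eta}$. So $y$ and $y'$ lie in the same cell or in adjacent cells of generation $i$, and it suffices to bound the oscillation of $M_k(\,\cdot\,,t)$ over one such cell.

For each $j\ge i$, each cell $I$ of generation $j$ that meets $[-R,R]$, and each child $I'$ of $I$, consider the sets
$$H_k(I),\qquad B_k(y_{I'})\setminus B_k(y_I),\qquad B_k(y_I)\setminus B_k(y_{I'}).$$
They are contained in $H_k(I)$, so they have measure at most $C_1k\omega_j$ by Lemma \ref{lmbracket}. For given $j$, their number is $O(k^{1/\alpha}2^{4\cdot 2^j})$. Give them the weight $K2^j$, where $K=4+(4/\eta)(1/\alpha+2)$. Since $k\le 2^{(4/\eta)2^j}$ for $j\ge i$, the sum of $e^{-\rm weight}$ over all these sets is
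$$O\Big(\sum_{j\ge i}2^{-(8/\eta)2^j}\Big)=O(k^{-2}).$$
By Lemma \ref{lmbc}, there is a.s.\ a finite $C$, depending on $T$, such that for all large $k$, every set $B$ of every generation $j\ge i$ satisfies
$$\sup_{t\le T}|M(B,t)|\le C\big(\sqrt{k2^j\omega_j}+2^j\big).$$

Let $y\in[-R,R]$ lie in a cell $I_i$ of generation $i$, and choose cells $I_i\supset I_{i+1}\supset\cdots\supset I_J\ni y$ of successive generations. Then
$$M_k(y,t)-M_k(y_{I_i},t)=\sum_{j=i}^{J-1}\big(M_k(y_{I_{j+1}},t)-M_k(y_{I_j},t)\big)+M_k(y,t)-M_k(y_{I_J},t).$$
The $j$th summand is the difference of the martingales of two of our sets of generation $j$. To the last difference we apply \eqref{bracket}. In absolute value, the total is at most
$$2C\sum_{j=i}^J\big(\sqrt{k2^j\omega_j}+2^j\big)+2\ell^*(T)C_1k\omega_J=O(\rho_k).\qedhere$$
\end{proof}

\begin{proposition}\label{propupper} Assume \eqref{M}. Then a.s., for all $T>0$,
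$$\sup_{t\le T}\,\sup_{y\in\bR}|Y_k(y,t)|=O\big(\sqrt{k\log k}+\rho_k\big).$$
If $\rho_k=o(\sqrt{k\log k})$, then a.s., for all $T>0$ and all intervals $I$ of positive length,
$$\limsup_{k\to\infty}\,\sup_{t\le T}\,\sup_{y\in I}\frac{|Y_k(y,t)|}{\sqrt{k\log k}}\le\sqrt{\frac{2c}{\alpha}\sup_{y\in I}\ell^y(T)}.$$
\end{proposition}
\begin{proof} Fix rationals $\eta\in(0,1)$ and $L,R>0$. Put
$$w_n=e^{\sqrt n},\qquad\mathbb{L}_n=w_n^{-1/\alpha-\eta}\bZ,\qquad u_n=(1/\alpha+2\eta)\log w_n.$$
The set $\mathbb{L}_n\cap[-R,R]$ has $O(w_n^{1/\alpha+\eta})$ points, and $\sum_nw_n^{-\eta}<\infty$. By Lemma \ref{lmsheet}, the Borel-Cantelli lemma and \eqref{sandwich}, a.s.\ for all large $n$,
\begin{equation}\label{lattice}
|Y_k(y,t)|\le\sqrt{2cLw_nu_n}+u_n+1\quad\mbox{whenever }k\le w_n,\ y\in\mathbb{L}_n\cap[-R,R],\ \ell^y(t)\le L.
\end{equation}
Given $T$ and $I$, choose $R>\sup_{t\le T}|X_t|$ and $L>\sup_{y\in I}\ell^y(T)$. For each $k$, take the least $n$ with $w_n\ge k$, so that $w_n\sim k$. For large $k$, every $y\in I$ is within $k^{-1/\alpha-\eta}$ of a point of $\mathbb{L}_n\cap I$. At that point, either \eqref{lattice} applies or $Y_k$ vanishes on $[0,T]$. Proposition \ref{proposc} now gives
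$$\sup_{t\le T}\,\sup_{y\in I}|Y_k(y,t)|\le(1+o(1))\sqrt{2cL(1/\alpha+2\eta)k\log k}+O(\rho_k).$$
This proves the first claim. For the second, let $\eta\downarrow 0$ and $L\downarrow\sup_{y\in I}\ell^y(T)$.
\end{proof}

\subsection{Lower bounds}

The counts at different levels are dependent. The part of them that comes from small excursions is not, when each level is run on its own local time scale.

\begin{lemma}\label{lmindep} Let $F$ be a finite set of levels at mutual distances at least $d>0$. For $y\in F$, let $\Xi^y$ be the point process, indexed by $\ell^y$, of the marked excursions away from $y$ that stay in $(y-d,y+d)$. Then $\Xi^y$, $y\in F$, are independent.
\end{lemma}
\begin{proof} We may assume that $F$ has at least two points. Let $\zeta_0$ be the first hitting time of $F$, and let $\zeta_{n+1}$ be the first time after $\zeta_n$ at which $X$ hits $F\setminus\{X_{\zeta_n}\}$. These times are finite by recurrence, and they tend to infinity because $X$ has left limits. Call the marked path between $\zeta_n$ and $\zeta_{n+1}$, shifted to start at time $0$, a \emph{sojourn from} $X_{\zeta_n}$. By the strong Markov property, given the past, a sojourn from $y$ has a law $\mathbf{Q}_y$ that depends only on $y$. By recurrence, there are infinitely many sojourns from each $y\in F$. We list them in order and call this list the \emph{stack} at $y$.

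The stacks are independent. Indeed, take independent sequences of i.i.d.\ samples from $\mathbf{Q}_y$, $y\in F$, and an independent starting point distributed as $X_{\zeta_0}$. Form a sequence of paths by always taking the first unused sample that belongs to the current endpoint. By induction, this sequence has the same law as the sequence of sojourns of $X$. In particular, it a.s.\ uses every sample, so its stacks are the independent sequences that we started from.

Finally, $\ell^y$ increases only during sojourns from $y$. An excursion away from $y$ that stays in $(y-d,y+d)$ meets no other point of $F$, so it lies within one such sojourn. Hence $\Xi^y$ is a measurable function of the stack at $y$.
\end{proof}

\begin{proposition}\label{proplower} Suppose only that $c<\infty$. Then a.s., for all $T>0$, all intervals $I$ of positive length and either sign,
$$\liminf_{k\to\infty}\,\sup_{y\in I}\frac{\pm Y_k(y,T)}{\sqrt{k\log k}}\ge\sqrt{\frac{2c}{\alpha}\sup_{y\in I}\ell^y(T)}.$$
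\end{proposition}
\begin{proof} Fix a bounded open interval $I'$ with rational endpoints, and rationals $r,s>0$ and $\eta\in(0,1/(2\alpha))$. Let $d_k=k^{-1/\alpha+\eta}$ and $F_k=I'\cap d_k\bZ$, a set of $k^{1/\alpha-\eta+o(1)}$ points. For $y\in F_k$, write
$$P^y(r,k)=S_k^y+\widehat S_k^y,$$
where $S_k^y$ is the contribution of the excursions that stay in $(y-d_k,y+d_k)$. Both terms are Poisson variables. Their means $\mu_k$ and $\widehat\mu_k$ do not depend on $y$, and add up to $crk$. By scaling, the excursions that leave $(y-d,y+d)$ have a finite rate proportional to $d^{-\alpha}$. So $\widehat\mu_k=O(k^{1-\alpha\eta})$ and $\mu_k\sim crk$.

Let $a=1/\alpha-2\eta$. By Stirling's formula, $\bP(S_k^y=m)=k^{-1/2-a+o(1)}$ uniformly over integers $m$ such that $|m-\mu_k|$ is within $\sqrt{\mu_k}$ of $\sqrt{2a\mu_k\log k}$. Hence
$$\bP\Big(\pm(S_k^y-\mu_k)\ge\sqrt{2a\mu_k\log k}\Big)\ge k^{-a+o(1)}.$$
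By Lemma \ref{lmindep}, the probability that this event occurs for no $y\in F_k$ is at most $\exp(-k^{\eta+o(1)})$, which is summable. So a.s., for all large $k$ and either sign,
\begin{equation}\label{low1}
\max_{y\in F_k}\pm(S_k^y-\mu_k)\ge\sqrt{2a\mu_k\log k}.
\end{equation}
The remaining terms need no independence. Let $u=(1/\alpha+2)\log k$, so that $|F_k|e^{-u}$ is summable. We apply \eqref{bernstein} to $\widehat S_k^y$, and Lemma \ref{lmsheet} to the increments of $\tP^y$ after local time $r$. Almost surely, for all large $k$ and all $y\in F_k$,
\begin{equation}\label{low2}
|\widehat S_k^y-\widehat\mu_k|\le\sqrt{2\widehat\mu_ku}+u=o(\sqrt k),\qquad\sup_{r\le r'\le r+s}|\tP^y(r',k)-\tP^y(r,k)|\le\sqrt{2csku}+u.
\end{equation}
Combine \eqref{low1}, \eqref{low2} and \eqref{sandwich}. We find a.s., for every $T$ such that $r<\ell^y(T)<r+s$ for all $y\in I'$, that
$$\liminf_{k\to\infty}\,\sup_{y\in I'}\frac{\pm Y_k(y,T)}{\sqrt{k\log k}}\ge\sqrt{2cr(1/\alpha-2\eta)}-\sqrt{2cs(1/\alpha+2)}.$$
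This holds simultaneously for all rational parameters. If $\sup_{y\in I}\ell^y(T)>0$, then by continuity we can choose $I'\subset I$ with $r$ arbitrarily close to this supremum and with $s$ and $\eta$ arbitrarily small. If the supremum is zero, then \eqref{sandwich} gives $0\le Y_k(y,T)\le 1$ at every rational $y\in I$, and the claim again follows.
\end{proof}

\subsection{Proofs of Theorem \ref{thm2} and Corollary \ref{corheight}}

\begin{proof}[Proof of Theorem \ref{thm2}] Condition \eqref{R} gives $2^j\omega_j=o(1/j)$, and hence $\sum_{j\le J}\sqrt{2^j\omega_j}=o(\sqrt J)$. Choose $J$ with $2^J\le\sqrt k<2^{J+1}$. Then the first term of \eqref{rho} is $o(\sqrt{k\log k})$ and the other two are $O(\sqrt k)$. Propositions \ref{propupper} and \ref{proplower} give matching bounds along the integers, and \eqref{interp} extends them to real $v\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corheight}] For $Z=1_{(0,1)}$ and $q=1$, we have $m_h=m_h'$, $c=c_0$ and $\omega(\delta)\le 4\delta$. Apply Theorem \ref{thm2} with $I=\bR$.
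\end{proof}

\section{Marks with slower rates of convergence}\label{secslow}

\subsection{Marks that oscillate on many scales}

For $j\ge 1$, let $n_j=1/\delta_j=2^{2^j}$, so that $n_{j+1}=n_j^2$. Let $\chi_j(s)=\min\{1,n_js,n_j(1-s)\}$ on $[0,1]$, and $\chi_j=0$ elsewhere. A mark of \emph{type $j$} is given by
$$V(u)=\sum_{i=0}^{n_j-1}\xi_i\,\chi_j(n_ju-i),$$
where the \emph{coins} $\xi_i$ are independent and uniform on $\{0,1\}$. Given a probability vector $(p_j,j\ge 1)$, we let $V$ have type $j$ with probability $p_j$, and we put $Z=V^{q/\alpha}$. This mark is continuous on $\bR$ and bounded by $1$. We have
$$c=\sum_jp_jc_j,\qquad\mbox{where }c_j=\frac{c_0}{2}\Big(1-\frac1{n_j}\Big).$$
A mark of type $j$ has total variation at most $2n_j$. So its averaged modulus is at most $4n_j\delta$, and it is also at most $3$ for $\delta\le 1$. Hence
\begin{equation}\label{omegaex}
\omega(\delta_j)\le\frac{4}{n_{j-1}}+3\sum_{i\ge j}p_i,\qquad j\ge 2.
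\end{equation}

We now show that one can gain from each type in turn, by moving the level through smaller and smaller distances. The gains add up, and they correspond to the terms of \eqref{rho}.

\begin{proposition}\label{propslow} Let $k\to\infty$ along a sequence of integers. Let $j_0\le j_1$ be integers depending on $k$ such that $2^{j_0}\ge(\log k)^2$ and $kp_j\ge\sqrt k$ for $j_0\le j\le j_1$. Suppose that
$$\Sigma_k:=\sum_{j=j_0}^{j_1}\min\Big\{\sqrt{kp_j2^j},\,kp_j\Big\}\qquad\mbox{satisfies}\qquad\Sigma_k/\sqrt k\to\infty.$$
Then for each $r>0$, with $a_r=\min\{1,rc_0/2\}/32$,
$$\bP\Big(\sup_{0\le y\le 1/k}Y_k(y,\tau^0(r))\ge a_r\Sigma_k\Big)\longrightarrow 1.$$
\end{proposition}
\begin{proof} We say that an event is \emph{likely} if its probability tends to $1$. Since $n_{j_0}\ge 2^{(\log k)^2}$,
\begin{equation}\label{superpoly}
k^a\sum_{j\ge j_0}n_j^{-\eps}\longrightarrow 0\qquad\mbox{for all }a,\eps>0.
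\end{equation}
As $V\le 1$, only jumps of size $x\ge k^{-1/\alpha}$ can lie in $B_k(y)$. Let $\cP_j$ be the collection of jumps of type $j$ and size at least $k^{-1/\alpha}$ that cross level $0$ up to time $\tau^0(r)$. By \eqref{ito}, the $\cP_j$ are independent Poisson processes, and $\cP_j$ has a Poisson number $S_j$ of points, with mean $rc_0kp_j$. For each point, $-b/x$ is uniform on $(0,1)$ and independent of $x$, and the coins are independent of $(b,x)$. Let $Q_j(y)$ be the number of points of $\cP_j$ in $B_k(y)$, so that
$$N_k(y,\tau^0(r))\ge\sum_{j\ge 1}Q_j(y).$$

Put $y_{j_0-1}=0$. For $j=j_0,\ldots,j_1$ in turn, call
$$y_{j-1}+l\,n_j^{-7/8},\qquad 1\le l\le n_j^{1/8},$$
the \emph{candidates} at stage $j$, and let $y_j$ be the first candidate at which $Q_j$ is largest. Then $y_{j-1}$ is independent of $(\cP_i,i\ge j)$. All candidates lie in $(0,2n_{j_0}^{-3/4}]$, and the final level $y^*=y_{j_1}$ satisfies $0\le y^*-y_j\le 2n_{j+1}^{-3/4}=2n_j^{-3/2}$.

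\emph{Step 1: later moves do not affect earlier types.} Let $I$ be a deterministic compact interval. We apply \eqref{largejumps} to marks of type $j$, with $\delta=k^{1/\alpha}|I|$, and obtain
$$\bP(Q_j\mbox{ is not constant on }I)\le 4rc_0p_jk^{1+1/\alpha}n_j|I|.$$
For $j<j_0$, use this with $I=[0,2n_{j_0}^{-3/4}]$ and $n_j\le n_{j_0}^{1/2}$. For $j_0\le j\le j_1$, condition on $y_{j-1}$ and use it with $I=[z,z+2n_j^{-3/2}]$ for each candidate $z$. The probabilities add up to
$$O\Big(k^{1+1/\alpha}\Big(n_{j_0}^{-1/4}+\sum_{j\ge j_0}n_j^{-3/8}\Big)\Big),$$
which tends to $0$ by \eqref{superpoly}. So it is likely that $Q_j(y^*)=Q_j(0)$ for all $j<j_0$ and $Q_j(y^*)=Q_j(y_j)$ for all $j_0\le j\le j_1$.

\emph{Step 2: the gain at stage $j$.} Let $j_0\le j\le j_1$ and condition on $y_{j-1}$. Call a point of $\cP_j$ \emph{good} if $x\le n_j^{1/16}$ and if, for each candidate $z$, the number $n_j(z-b)/x$ lies in $(0,n_j)$ at distance at least $1/n_j$ from the integers. The expected number of points that are not good is at most
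$$rc_0p_j\Big(n_j^{-\alpha/16}+2k^{1+1/\alpha}n_{j_0}^{-3/4}+2kn_j^{-7/8}\Big).$$
The three terms account for jumps that are too large, jumps that end below some candidate, and jumps with one of these numbers too close to an integer. By \eqref{superpoly}, it is likely that all points are good at all stages. There are at most $\sqrt k$ stages, and each $S_j$ has mean at least $rc_0\sqrt k$. So it is also likely that every $S_j$, $j_0\le j\le j_1$, is within a factor $2$ of its mean.

Now condition further on the positions and sizes of the points of $\cP_j$, and suppose that they are all good and that $S_j$ is within a factor $2$ of its mean. For a good point, the value of $V$ at each candidate is one of its coins. Different candidates use different coins, since $n_j\cdot n_j^{-7/8}/x>1$. Thus the values of $Q_j$ at the $n_j^{1/8}$ candidates are independent ${\rm Binomial}(S_j,1/2)$ variables. Put
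$$s_j=\tfrac1{16}\min\big\{\sqrt{2^jS_j},\,S_j\big\},\qquad m=\lceil S_j/2+s_j\rceil.$$
For large $k$ we have $s_j\ge 1$, so $m-S_j/2\le 2s_j$ and $m\le S_j$. We use the standard entropy bound for binomial coefficients, together with the fact that the relative entropy of ${\rm Bernoulli}(p)$ with respect to ${\rm Bernoulli}(1/2)$ is at most $4(p-1/2)^2$. This gives
$$2^{-S_j}\binom{S_j}{m}\ge\frac{1}{S_j+1}\exp\Big(-\frac{4(m-S_j/2)^2}{S_j}\Big)\ge\frac{\exp(-2^j/16)}{S_j+1}.$$
Now $n_j^{1/8}=\exp(2^j(\log 2)/8)$ and $(\log 2)/8>1/16$, while $2^j\ge(\log k)^2$ and $S_j=O(k)$. So the last bound times the number of candidates is at least $k$ for large $k$, uniformly in $j$. The conditional probability that no candidate has $Q_j\ge m$ is therefore at most $e^{-k}$. Hence it is likely that
$$\sum_{j=j_0}^{j_1}Q_j(y_j)\ge\sum_{j=j_0}^{j_1}\Big(\frac{S_j}{2}+s_j\Big)\ge\frac12\sum_{j=j_0}^{j_1}S_j+2a_r\Sigma_k.$$

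\emph{Step 3: summation.} We have three Poisson variables, with means $O(k)$ and hence with fluctuations of order at most $\sqrt k$ in probability.
\begin{itemize}
\item The sum $\sum_{j<j_0}Q_j(0)$ has mean $rk\sum_{j<j_0}p_jc_j$.
\item The sum $\sum_{j=j_0}^{j_1}S_j$ has mean at least $2rk\sum_{j=j_0}^{j_1}p_jc_j$.
\item Given $y^*$, the sum $\sum_{j>j_1}Q_j(y^*)$ is Poisson. Its mean is $rk\sum_{j>j_1}p_jc_j$, less the contribution of jumps with $0\le b<y^*$. This contribution is at most $ry^*\Pi([k^{-1/\alpha},\infty))$, which tends to $0$ by \eqref{superpoly}.
\end{itemize}
Since $\Sigma_k/\sqrt k\to\infty$, Steps 1 and 2 show that $N_k(y^*,\tau^0(r))\ge crk+\frac32a_r\Sigma_k$ is likely. Finally, $y^*\le 1/k$ for large $k$, and $k|\ell^{y^*}(\tau^0(r))-r|\to 0$ a.s., by \eqref{holder} and \eqref{superpoly}.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm3}] If the probabilities of a sequence of events tend to $1$, then a.s.\ infinitely many of them occur. Also $\tau^0(r)\downarrow 0$ as $r\downarrow 0$. So in the setting of Proposition \ref{propslow}, using rational $r$, we have almost surely
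\begin{equation}\label{allT}
\limsup_{k\to\infty}\frac{1}{\Sigma_k}\,\sup_{t\le T}\,\sup_{y\in\bR}Y_k(y,t)>0\qquad\mbox{for all }T>0.
\end{equation}

(i) Choose $K$ with $a_1^2K>c_0/\alpha$. Let $p_j=K/(j2^j)$ for all sufficiently large $j$, and put the remaining mass on $j=1$. By \eqref{omegaex}, $\omega(\delta_j)=O(1/(j2^j))$. As $\omega$ is increasing, this is \eqref{R} with $O$ in place of $o$. Take $j_0=\lceil 2\log_2\log k\rceil$ and $j_1=\lfloor\frac13\log_2k\rfloor$. For large $k$, we have $kp_j\ge\max\{\sqrt k,2^j\}$ for $j_0\le j\le j_1$, and
$$\Sigma_k=\sum_{j=j_0}^{j_1}\sqrt{Kk/j}=(2+o(1))\sqrt{Kkj_1}\ge\sqrt{Kk\log k}.$$
Let $T=\tau^0(1)$. By Proposition \ref{propslow}, a.s.\ for every $\eps>0$,
$$\limsup_{k\to\infty}\,\sup_{0\le y\le\eps}\frac{Y_k(y,T)}{\sqrt{k\log k}}\ge a_1\sqrt K>\sqrt{c_0/\alpha}\ge\sqrt{2c/\alpha}.$$
But $\sup_{0\le y\le\eps}\ell^y(T)\to 1$ as $\eps\downarrow 0$. So the conclusion of Theorem \ref{thm2} fails for this $T$ and $I=[0,\eps]$, for all small $\eps$.

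(ii) The hypothesis gives $\omega_j=O(2^{-\beta j})$. Choose $J$ with $2^J\le k^{1/(1+\beta)}<2^{J+1}$. Then
$$\rho_k=O\big(\sqrt k\,2^{J(1-\beta)/2}+2^J+k2^{-\beta J}\big)=O\big(k^{1/(1+\beta)}\big).$$
As $\beta<1$, Proposition \ref{propupper} and \eqref{interp} give $\cE_h^*(T)=O(v^{-\beta/(1+\beta)})$, which is the upper bound. For the example, let $p_j=(2^\beta-1)2^{-\beta j}$. It satisfies the hypothesis by \eqref{omegaex}. With $j_0=j_1=J$, the quantity $\Sigma_k$ is of exact order $k^{1/(1+\beta)}$, and \eqref{allT} applies.

(iii) Choose increasing integers $k_m\ge 16^m$ with $g(k_m^{-q/\alpha})\le 4^{-m}$, and increasing integers $i_m$ with $2^{i_m}\ge k_m$. Let $p_{i_m}=2^{-m}$ for $m\ge 1$, and $p_j=0$ for all other $j$. Along $k=k_m$, take $j_0=j_1=i_m$. Then $\Sigma_{k_m}=2^{-m}k_m\ge k_m^{3/4}$, so Proposition \ref{propslow} applies. By \eqref{allT}, we have $\limsup_m2^m\cE^*_{h_m}(T)>0$ for $h_m=k_m^{-q/\alpha}$, whereas $g(h_m)\le 4^{-m}$.
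\end{proof}

\end{document}
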